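# Exact peaking for unique state extensions and boundary representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clouâtre characterized the pure states of a C\*-algebra that are determined by their restriction to a closed unital subalgebra, using an approximate peaking condition. We extend his theorem to arbitrary unital subspaces and make the peaking exact. For a separable subspace, uniqueness of the extension is equivalent to the existence of one peaking element, built as a norm-convergent parallel sum of real parts of elements of the subspace. The same construction gives a noncommutative form of Bishop's peak point theorem: boundary representations correspond exactly to the peak states of a cone of Schur complements. We also show that, after stabilization, a generic square $x^*x$ peaks at a single state.

## 1. Introduction

Throughout, $B$ is a unital C\*-algebra, $\Sigma$ is its state space with the weak\* topology, and $M\subset B$ is a unital subspace, not necessarily closed. For $\omega\in\Sigma$ put
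$$E_\omega=\{\theta\in\Sigma:\theta|_M=\omega|_M\}.$$
The problem is to decide when a pure state $\omega$ satisfies $E_\omega=\{\omega\}$.

### Known results

For a uniform algebra on a compact metric space, this happens exactly at the peak points (Bishop [Bi], Bishop–de Leeuw [BL]).

For a C\*-subalgebra $M$, Anderson [An] showed that it happens exactly when $M$ contains an *excision* of $\omega$. This is a net of contractions with $\omega(e_\lambda)\to1$ and $\|e_\lambda^*(b-\omega(b))e_\lambda\|\to0$ for all $b\in B$.

For nonselfadjoint algebras, the peak projections of Hay and Blecher–Read [H, BR] give a condition that is sufficient but not necessary [C, 3.6, 3.7]. The best general peaking characterization known to me is the main theorem of [C].

> **Theorem** (Clouâtre [C, Theorem B]). Let $M$ be a closed unital subalgebra and $\omega$ a pure state. Then $E_\omega=\{\omega\}$ if and only if, for every $\varepsilon>0$ and every compact $K\subset\Sigma\setminus\{\omega\}$, there is $x\in M$ with $\|x\|\le1+\varepsilon$ and $\theta(x^*x)>1>\psi(x^*x)$ for all $\theta\in E_\omega$, $\psi\in K$.

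Here $x$ depends on $K$ and $\varepsilon$, it need not attain its norm at $\omega$, and the condition refers to the unknown set $E_\omega$. Subspaces are treated only through an auxiliary subalgebra of $M_2(B)$ [C, 7.7]. Exact peaking by $x$ or by $x^*x$, with $x\in M$, is impossible in general [C, 6.3, 6.4].

There is a parallel problem for representations. An irreducible representation $\pi$ of $B=C^*(M)$ is a *boundary representation* if it is the only unital completely positive (ucp) extension of $\pi|_M$. When $\dim B<\infty$, Arveson identified these with the peaking representations [Ar2]. In general, several peaking conditions are sufficient ([CT1, 3.1], [C, 7.10]). However, a boundary representation need not be even a local peak representation [CT2]. Davidson and Kennedy [DK] characterize the unique extension property by the dilation order and by convex envelopes, which gives approximation rather than peaking.

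### New results

Write $b>0$ when $b$ is positive and invertible, and let $\operatorname{Re}M=\{\operatorname{Re}x:x\in M\}$. For a nonempty closed face $F$ of $\Sigma$, $b=b^*$ and $u\ge0$, put
$$|b|_F=\max_{\psi\in F}\psi(b),\qquad N_F=\{g\in B_+:|g|_F=0\},\qquad Z(u)=\{\psi\in\Sigma:\psi(u)=0\}.$$
If $0\le u\le1$, then $Z(u)=F$ says that the positive contraction $1-u$ *peaks exactly on* $F$: it has value $1$ on $F$ and value less than $1$ at every other state.

Let $\mathcal P(F)$ be the set of all **norm** limits
$$u=\lim_{n\to\infty}\big(1+h_1^{-1}+\dots+h_n^{-1}\big)^{-1},\qquad h_k\in\operatorname{Re}M,\quad h_k>0,\quad |h_k|_F\to0. \tag{1}$$
These are infinite versions of the parallel sums of Anderson and Duffin [AD]. They are positive contractions in $C^*(M)$. The set $\mathcal P(F)$ depends on $F$ only through the restrictions of its members to $M$. We write $\mathcal P(\omega)$ for $\mathcal P(\{\omega\})$.

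**Theorem 1.** *For a nonempty closed face $F$ of $\Sigma$, the following are equivalent.*

**(a)** *$E_\omega\subset F$ for every $\omega\in F$.*

**(b)** *For every $\varepsilon>0$ and compact $K\subset\Sigma\setminus F$ there are $x\in M$ and $\delta>0$ with $\|1-x\|<\varepsilon$, $\|x\|^2\le1+\varepsilon\delta$, and*
$$\operatorname{Re}\omega(x)>1\quad(\omega\in F),\qquad \psi(x^*x)\le1-\delta\quad(\psi\in K).$$

**(c)** *For every $g\in N_F$ with $\|g\|<1$ there is $u\in\mathcal P(F)$ with $u\ge g$.*

*If $M$ is separable, they are also equivalent to:*

**(d)** *$F=Z(u)$ for some $u\in\mathcal P(F)$.*

**Corollary 2.** *Let $\omega$ be a pure state of $B$.*

1. *Clouâtre's theorem holds verbatim for every unital subspace $M$.*
2. *Suppose $M$ is separable. Then $E_\omega=\{\omega\}$ if and only if $1-u$ peaks exactly at $\omega$ for some $u\in\mathcal P(\omega)$. Also, $\omega|_M$ is pure if and only if $1-u$ peaks exactly on $E_\omega$ for some $u\in\mathcal P(\omega)$.*
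3. *$E_\omega=\{\omega\}$ if and only if $\omega$ has an excision $(1-u_\lambda)$ with $u_\lambda\in\mathcal P(\omega)$.*
4. *Suppose $E_\omega=\{\omega\}$, and let $J$ be a closed ideal on which the GNS representation of $\omega$ is nonzero. For each $\varepsilon>0$ there is $f\in1-\mathcal P(\omega)$ with $\omega(f)=\|f\|=1$ and $\|f+J\|\le\varepsilon$.*

The equivalence of (a) and (b) is a short Hahn–Banach argument. The main point is the exactness in (c) and (d). Part 3 extends Anderson's theorem to all unital subspaces, since $\mathcal P(\omega)\subset M$ when $M$ is a C\*-algebra. Part 4 is a substitute for [C, Theorem 8.1] that needs no convexity hypothesis.

For representations we use a cone that does not depend on the state. Let $S=M+M^*$. Write $h\in M_n(S)$ with $h>0$ in blocks of sizes $1$ and $n-1$. Its Schur complement is
$$\operatorname{sc}(h)=h_{11}-h_{12}h_{22}^{-1}h_{21}=\big((h^{-1})_{11}\big)^{-1},$$
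with $\operatorname{sc}(h)=h$ if $n=1$. Let $\mathcal V_0$ be the set of all these elements and $\mathcal V$ its norm closure. It contains $1-\operatorname{Re}x$ and $1-x^*x$ for every contraction $x\in M$.

For a state $\psi$ with GNS triple $(\pi,H,\xi)$, let
$$D_\psi=\{\langle\Phi(\cdot)\xi,\xi\rangle:\ \Phi:B\to B(H)\text{ ucp},\ \Phi|_M=\pi|_M\}\subset E_\psi .$$
These are the states above $\psi$ in the dilation order [DK, Sa].

**Theorem 3.** *For a nonempty closed face $F$ of $\Sigma$, the following are equivalent.*

**(a)** *$D_\psi\subset F$ for every $\psi\in F$.*

**(b)** *For every $g\in N_F$ with $\|g\|<1$ there is $u\in\mathcal V\cap N_F$ with $g\le u\le1$.*

*If $B$ is separable, they are also equivalent to:*

**(c)** *$F=Z(u)$ for some $u\in\mathcal V$.*

*In particular, if $B=C^*(M)$ is separable, the GNS representation of a state $\omega$ is a boundary representation if and only if $Z(u)=\{\omega\}$ for some $u\in\mathcal V$.*

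Ordinary squares cannot peak at every such state, but after stabilization they peak generically. Let $\mathcal K$ denote the compact operators on $\ell^2$.

**Theorem 4.** *Let $B=C^*(M)$ be separable, and let $X$ be the closure of $\bigcup_nM_n(M)$ in $\mathcal K\otimes B$. For every $x$ in a dense $G_\delta$ subset of $X$, exactly one state $\Omega$ of $\mathcal K\otimes B$ satisfies $\Omega(x^*x)=\|x\|^2$. It is the only state extending $\Omega|_X$, and its GNS representation is $\mathrm{id}\otimes\pi$ for a boundary representation $\pi$.*

This complements [C, Theorem A(ii)], which concerns subalgebras and produces peak sets rather than single states. Section 7 shows that the unstabilized statement fails for subspaces, answering a question in [C]. It also shows that the gap $\delta$ in Theorem 1(b) cannot be made uniform in $K$.

## 2. Preliminaries

Fix a nonempty closed face $F$ of $\Sigma$. The set $N_F$ is a closed convex cone, and $0\le k\le g\in N_F$ implies $k\in N_F$. We use three standard facts.

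**Closed faces** (Effros, Prosser; see [Pe, §3.10]). We have $F=\bigcap_{g\in N_F}Z(g)$.

**Minimax** [F]. If $C$ is a nonempty convex set of selfadjoint elements of $B$, then
$$\inf_{b\in C}|b|_F=\max_{\psi\in F}\inf_{b\in C}\psi(b). \tag{2}$$

**Hahn–Banach.** For $\psi\in\Sigma$ and $b=b^*$,
$$\inf\{\psi(h):h\in\operatorname{Re}M,\ h\ge b\}=\max_{\theta\in E_\psi}\theta(b). \tag{3}$$
Indeed, the left side $p(b)$ is sublinear, equals $\psi$ on $\operatorname{Re}M$, and is nonpositive for $b\le0$. A real linear functional $\theta\le p$ with $\theta(b)=p(b)$ therefore defines a member of $E_\psi$. The other inequality is clear.

**Lemma 5.**

1. *If $K\subset\Sigma\setminus F$ is compact, some $g\in N_F$ satisfies $\psi(g)\ge1$ for all $\psi\in K$.*
2. *If $b=b^*$ and $|b|_F<\alpha$, then $b\le\alpha+m$ for some $m\in N_F$.*
3. *If $F$ is a $G_\delta$ set, then $F=Z(g)$ for some $g\in N_F$ with $\|g\|<1$.*

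*Proof.* (1) The open sets $\{\psi:\psi(g)>1\}$, for $g\in N_F$, cover $K$. Add the elements belonging to a finite subcover.

(2) Apply (1) to $K=\{\psi:\psi(b)\ge\alpha\}$ and take $m=\|b-\alpha\|g$.

(3) Write $\Sigma\setminus F=\bigcup_{j\ge1} K_j$ with each $K_j$ compact. By (1) and rescaling, there is $g_j\in N_F$ with $\|g_j\|\le3^{-j}$ and $\psi(g_j)>0$ on $K_j$. Take $g=\sum g_j$. ∎

## 3. The peaking lemma

Bishop obtains a peak function by adding approximate peak functions. In the noncommutative setting an exact peak must also have the GNS vector as an eigenvector, which approximate peaks need not have. We use nested order intervals instead. Their upper endpoints are parallel sums, and their lower endpoints vanish exactly on $F$.

**Lemma 6.** *Let $\mathcal W$ be a set of positive invertible elements of $B$ such that*
$$\inf\{|h|_F:h\in\mathcal W,\ h\ge q\}=|q|_F\qquad\text{for every }q\in B,\ q>0. \tag{H}$$
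*Let $g_0\in N_F$ with $\|g_0\|<1$. Then there are $h_n\in\mathcal W$ with $|h_n|_F\to0$ such that*
$$u_n=(1+h_1^{-1}+\dots+h_n^{-1})^{-1}$$
*converges in norm to an element $u\in N_F$ with $g_0\le u\le1$.*

*Proof.* We first prove the inductive step.

**Claim.** Let $g\in N_F$ and $v\le1$ satisfy $v-g>0$, and let $0<s<1$. There are $h\in\mathcal W$ and $g'\in N_F$ such that $v'=(v^{-1}+h^{-1})^{-1}$ satisfies
$$g\le g',\qquad 0<v'-g'\le3s,\qquad |h|_F<2s .$$

Choose a scalar $c>0$ with $v\ge g+c$. Choose $0<\beta<\min(c,s)$ so small that $c/(c-\beta)<1+s$. Put
$$q=\frac{(g+\beta)(g+c)}{c-\beta},\qquad\text{so that}\qquad q^{-1}=(g+\beta)^{-1}-(g+c)^{-1}.$$
Every state in $F$ annihilates $g$ and $g^2$. Hence $|q|_F=\beta c/(c-\beta)<(1+s)\beta$. By (H) there is $h\in\mathcal W$ with
$$h\ge q,\qquad |h|_F<(1+s)\beta<2s.$$
Since inversion reverses order,
$$(v')^{-1}=v^{-1}+h^{-1}\le(g+c)^{-1}+q^{-1}=(g+\beta)^{-1}.$$
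Also $v'\le v\le1$ and $v'\le h$. Thus $d=v'-g$ satisfies
$$\beta\le d\le1,\qquad |d|_F<(1+s)\beta .$$
From $(d-\beta)(1-d)\ge0$ we get $d^2\le(1+\beta)d-\beta$. Therefore
$$|d^2|_F\le\beta(s+\beta+s\beta)<3s\beta .$$
Lemma 5(2), applied to $d^2/(3s)$, gives $m\in N_F$ with
$$d^2\le3s(\beta+m)\le3s(d+m).$$
Hence $(d+m)^{-1}\le3s\,d^{-2}$, and $r=d(d+m)^{-1}d$ satisfies $0<r\le3s$. Moreover $r\le d$, because $(d+m)^{-1}\le d^{-1}$. Finally,
$$d-r=d(d+m)^{-1}m=m-m(d+m)^{-1}m\le m .$$
So $d-r\in N_F$. Put $g'=g+d-r$. Then $g\le g'\in N_F$ and $v'-g'=r$. This proves the claim.

Start with $u_0=1$ and $g_0$. For $n\ge1$, apply the claim to $(g,v)=(g_{n-1},u_{n-1})$ with $s=2^{-n}$, obtaining $h_n$, $g_n$ and $u_n$. For $k\ge n$,
$$g_0\le g_n\le g_k\le u_k\le u_n\le1,\qquad\|u_n-g_n\|\le3\cdot2^{-n}.$$
Thus $\|u_n-u_k\|\le3\cdot2^{-n}$, and the sequences $(u_n)$ and $(g_n)$ have a common norm limit $u$. It lies in $N_F$ and satisfies $g_0\le u\le1$. ∎

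## 4. Unique state extensions

**Proof of Theorem 1.** If $u$ is as in (1), then $0\le u\le h_k$ for every $k$. For $\omega\in F$ and $\theta\in E_\omega$ we get $\theta(u)\le\theta(h_k)=\omega(h_k)\to0$. Hence
$$E_\omega\subset Z(u)\qquad(\omega\in F,\ u\in\mathcal P(F)). \tag{4}$$

(d)⇒(a). This is immediate from (4).

(c)⇒(a). By (4), (c) and rescaling, each $\theta\in E_\omega$ with $\omega\in F$ annihilates $N_F$. So $\theta\in F$.

(b)⇒(a). Suppose $\omega\in F$ and $\theta\in E_\omega\setminus F$. Apply (b) with $K=\{\theta\}$. Then $1>\theta(x^*x)\ge|\theta(x)|^2=|\omega(x)|^2>1$, a contradiction.

(a)⇒(c). Let $\mathcal W=\{h\in\operatorname{Re}M:h>0\}$. For $q>0$, formulas (2) and (3) and assumption (a) give
$$\inf\{|h|_F:h\in\mathcal W,\ h\ge q\}=\max_{\psi\in F}\max_{\theta\in E_\psi}\theta(q)=|q|_F .$$
So (H) holds, and Lemma 6 gives (c).

(a)⇒(b). Choose $g\in N_F$ with $\psi(g)\ge1$ on $K$, and put $\eta=\min(\varepsilon,1)/3$. By (H) with $q=g+\eta/2$, there is $a\in M$ with $\operatorname{Re}a\ge g$ and $|\operatorname{Re}a|_F<\eta$. Let $y=\eta-a$. Choose $\delta>0$ with $\delta\|y\|<\varepsilon$ and $\delta\|y\|^2\le\eta$, and put $x=1+\delta y$. Then $\|1-x\|<\varepsilon$, $\operatorname{Re}\omega(x)>1$ on $F$, and
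$$x^*x=1+2\delta\operatorname{Re}y+\delta^2y^*y\le1+3\delta\eta-2\delta g .$$
This gives $\|x\|^2\le1+\varepsilon\delta$, and $\psi(x^*x)\le1-\delta$ on $K$.

(a)⇒(d) for separable $M$. The state space of $M$ is compact and metrizable. By (a), $F$ is the preimage under restriction of a compact subset of it, so $F$ is a $G_\delta$ set. Take $g$ from Lemma 5(3) and $u\ge g$ from (c). Then $F\subset Z(u)\subset Z(g)=F$. ∎

**Proof of Corollary 2.** Since $\omega$ is pure, $\{\omega\}$ is a closed face. For this face, condition (a) says $E_\omega=\{\omega\}$.

(1) The element $x$ in (b) satisfies $\|x\|<1+\varepsilon$ and $\theta(x^*x)\ge|\omega(x)|^2>1$ for $\theta\in E_\omega$. Conversely, Clouâtre's condition with $K=\{\theta\}$ excludes every $\theta\ne\omega$ from $E_\omega$.

(2) The first assertion is (a)⇔(d). If $\omega|_M$ is pure, then $E_\omega$ is a closed face satisfying (a), and $\mathcal P(E_\omega)=\mathcal P(\omega)$. So (d) applies.

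Conversely, if $E_\omega=Z(u)$, then $E_\omega$ is a face. Suppose $\omega|_M=(\varphi_1+\varphi_2)/2$ for states $\varphi_i$ of $M$, and extend each $\varphi_i$ to a state of $B$. The average of the extensions lies in $E_\omega$, so both extensions do. Thus $\varphi_1=\varphi_2$.

(3) Suppose $E_\omega=\{\omega\}$. Let $b_1,\dots,b_n$ be selfadjoint and let $\varepsilon>0$. By Lemma 5(2) there is $m\in N_{\{\omega\}}$ with
$$\pm(b_i-\omega(b_i))\le\varepsilon(1+m)\qquad(1\le i\le n).$$
Apply (c) to $g=m(1+m)^{-1}$ and put $e=1-u$. Then $\omega(e)=1$ and $0\le e\le(1+m)^{-1}$. So $\|(1+m)^{1/2}e^{1/2}\|\le1$, which gives $e(1+m)e\le1$. Therefore $\|e(b_i-\omega(b_i))e\|\le\varepsilon$. Indexing by finite sets and by $\varepsilon$ gives an excision.

Conversely, let $e_\lambda=1-u_\lambda$ be such an excision and let $\theta\in E_\omega$. By (4), $\theta(u_\lambda)=0$. The Cauchy–Schwarz inequality then gives
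$$\theta(b)-\omega(b)=\theta\big(e_\lambda(b-\omega(b))e_\lambda\big)\to0 .$$

(4) We may assume $\varepsilon<1$. By Kadison's transitivity theorem there is $j\in J$ with $0\le j\le1$ and $\omega(j)=1$. Apply (c) to $g=(1-\varepsilon)(1-j)$. Then $f=1-u$ is a positive contraction with $\omega(f)=1$ and $f\le\varepsilon+(1-\varepsilon)j$. ∎

## 5. Boundary representations

We use the standard Schur complement criterion: for $h>0$ and $b=b^*$,
$$b\le\operatorname{sc}(h)\iff e_{11}\otimes b\le h. \tag{5}$$

**Lemma 7.** *The set $\mathcal V_0$ is closed under sums, multiplication by positive scalars, and the operation $(u,v)\mapsto(u^{-1}+v^{-1})^{-1}$. If $\theta\in D_\psi$, then $\theta(u)\le\psi(u)$ for all $u\in\mathcal V$.*

*Proof.* Scalar multiples are clear. Let $u=\operatorname{sc}(h)$ and $v=\operatorname{sc}(k)$. Then $u+v$ is the Schur complement of
$$\begin{pmatrix}h_{11}+k_{11}&h_{12}&k_{12}\\h_{21}&h_{22}&0\\k_{21}&0&k_{22}\end{pmatrix}.$$
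This matrix is positive and invertible, because its lower block and its Schur complement are.

Next, choose an invertible scalar matrix $T$ with first column $e_1\oplus e_1$, and put $l=T^{-1}(h\oplus k)(T^*)^{-1}$. Then $l>0$ has entries in $S$, and $(l^{-1})_{11}=u^{-1}+v^{-1}$.

Finally, let $\Phi$ be a ucp map agreeing with a representation $\pi$ on $M$, and hence on $S$. Applying $\Phi$ entrywise to $e_{11}\otimes u\le h$ gives $e_{11}\otimes\Phi(u)\le\pi^{(n)}(h)$. By (5), $\Phi(u)\le\operatorname{sc}(\pi^{(n)}(h))=\pi(u)$. This inequality passes to $\mathcal V$ by continuity. ∎

The next lemma is a concrete version of the envelope duality of Davidson and Kennedy [DK].

**Lemma 8.** *Let $\psi\in\Sigma$ and $q\in B$, $q>0$. Put $\gamma=\inf\{\psi(u):u\in\mathcal V_0,\ u\ge q\}$. Then $\gamma=\max_{\theta\in D_\psi}\theta(q)$.*

*Proof.* Lemma 7 gives $\theta(q)\le\gamma$ for every $\theta\in D_\psi$. We construct $\theta$ with $\theta(q)\ge\gamma$.

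Let $(\pi,H,\xi)$ be the GNS triple of $\psi$. Let $E\subset H$ be a finite-dimensional subspace with orthonormal basis $\zeta_1=\xi,\zeta_2,\dots,\zeta_n$. Define a positive functional on $M_n(B)$ by
$$\Lambda_0([b_{ij}])=\sum_{i,j}\langle\pi(b_{ij})\zeta_j,\zeta_i\rangle .$$
Suppose $h\in M_n(S)$ and $h\ge e_{11}\otimes q$. For $t>0$, (5) gives $\operatorname{sc}(h+t)\ge q$ and
$$\Lambda_0(h+t)\ge\Lambda_0\big(e_{11}\otimes\operatorname{sc}(h+t)\big)=\psi(\operatorname{sc}(h+t))\ge\gamma .$$
Thus $\Lambda_0(h)\ge\gamma$. Apply (3) to the inclusion $M_n(S)\subset M_n(B)$ and the state $\Lambda_0/n$. We obtain a positive functional $\Lambda$ on $M_n(B)$ that agrees with $\Lambda_0$ on $M_n(S)$ and satisfies $\Lambda(e_{11}\otimes q)\ge\gamma$.

By the correspondence between positive functionals on $M_n(B)$ and completely positive maps into $M_n$ [Pa, Theorem 6.1], the formula
$$\langle\Phi_E(b)\zeta_j,\zeta_i\rangle=\Lambda(e_{ij}\otimes b)$$
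defines a completely positive map $\Phi_E:B\to B(E)\subset B(H)$. It satisfies $\Phi_E(s)=P_E\pi(s)P_E$ for $s\in S$, so it is contractive. Also $\langle\Phi_E(q)\xi,\xi\rangle\ge\gamma$.

Let $\Phi$ be a point-weak\* cluster point of the net $(\Phi_E)$, directed by inclusion. Then $\Phi$ is ucp, agrees with $\pi$ on $S$, and satisfies $\langle\Phi(q)\xi,\xi\rangle\ge\gamma$. ∎

**Proof of Theorem 3.** (a)⇒(b). For $q>0$, the set $\{u\in\mathcal V_0:u\ge q\}$ is nonempty and convex. By (2), Lemma 8 and (a),
$$\inf\{|u|_F:u\in\mathcal V_0,\ u\ge q\}=\max_{\psi\in F}\max_{\theta\in D_\psi}\theta(q)=|q|_F .$$
So Lemma 6 applies with $\mathcal W=\mathcal V_0$. Its elements $u_n$ lie in $\mathcal V_0$ by Lemma 7, and their limit lies in $\mathcal V$.

(b)⇒(a) and (c)⇒(a). Let $\psi\in F$ and $\theta\in D_\psi$. By Lemma 7, $\theta$ annihilates $\mathcal V\cap N_F$. Under (b) it then annihilates $N_F$, and under (c) it lies in $Z(u)$. In both cases $\theta\in F$.

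(b)⇒(c) for separable $B$. Here $\Sigma$ is metrizable, so $F$ is a $G_\delta$ set. Apply (b) to the element given by Lemma 5(3).

For the last assertion, either condition forces $\omega$ to be pure. It remains to recall the known fact that, when $B=C^*(M)$, we have $D_\omega=\{\omega\}$ exactly when the GNS representation $\pi$ is the only ucp extension of $\pi|_M$ [DK, Sa]. One direction is trivial. We include an argument for the other, following [Sa, §3].

Let $\Phi=V^*\rho(\cdot)V$ be a ucp extension of $\pi|_M$ in Stinespring form. If $D_\omega=\{\omega\}$, then $W\pi(b)\xi=\rho(b)V\xi$ defines an isometry intertwining $\pi$ and $\rho$. If $W\eta=V\eta$ and $s\in S$, then
$$V^*W\pi(s)\eta=V^*\rho(s)V\eta=\pi(s)\eta .$$
Since $V$ and $W$ are isometries, $W\pi(s)\eta=V\pi(s)\eta$. Thus $\ker(V-W)$ contains $\xi$ and is invariant under $\pi(S)$. It is therefore the whole space, and $\Phi=\pi$. ∎

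## 6. Generic peaking by squares

The use of Mazur's theorem to find peak points is classical [Ph, §8] and also appears in [C, §5]. The additional observation here is that a generic infinite matrix contains, up to scaling and small error, every elementary row and column.

**Proof of Theorem 4.** For $m\in M$, $j\ge1$ and $\varepsilon>0$, consider the set of $x\in X$ for which
$$\|(e_{ii}\otimes1)x-t\,e_{ij}\otimes m\|<t\varepsilon\quad\text{for some }i\ge1,\ t>0. \tag{6}$$
This set is open. It is dense, because we may add $t\,e_{ij}\otimes m$ to a finite matrix, with $i$ large and $t$ small. The same holds for the condition
$$\|x(e_{ii}\otimes1)-t\,e_{ji}\otimes m\|<t\varepsilon\quad\text{for some }i\ge1,\ t>0. \tag{7}$$

By Mazur's theorem, a dense $G_\delta$ set of nonzero elements $x$ of the separable Banach space $X$ have a unique functional $\lambda\in X^*$ with $\|\lambda\|=1$ and $\lambda(x)=\|x\|$. Intersect this set with the sets (6) and (7), for all $j$, all rational $\varepsilon>0$, and all $m$ in a countable dense subset of $M$. By Baire's theorem the result is a dense $G_\delta$ set. Fix $x$ in it.

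*Step 1: invariance.* There is at least one state $\Omega$ with $\Omega(x^*x)=\|x\|^2$. Write any such state as $\langle\tilde\pi(\cdot)\zeta,\zeta\rangle$. Here $\pi:B\to B(H)$ is a unital representation, $\tilde\pi=\mathrm{id}\otimes\pi$, and $\zeta=(\zeta_j)\in\ell^2\otimes H$ is a unit vector. There is a unit vector $\eta=(\eta_j)$ with
$$\tilde\pi(x)\zeta=\|x\|\eta,\qquad\tilde\pi(x)^*\eta=\|x\|\zeta .$$
Let $H_\zeta$ and $H_\eta$ be the closed spans of the respective coordinates. Condition (6) gives
$$\big\|\,t^{-1}\|x\|\eta_i-\pi(m)\zeta_j\big\|<\varepsilon .$$
Hence $\pi(M)H_\zeta\subset H_\eta$. Taking adjoints in (7) similarly gives $\pi(M)^*H_\eta\subset H_\zeta$. Since $1\in M$, the two spaces coincide, and they reduce $\pi(B)$. We may therefore assume $H=H_\zeta=H_\eta$.

*Step 2: uniqueness.* The functional $\langle\tilde\pi(\cdot)\zeta,\eta\rangle$ on $X$ must be $\lambda$. Consequently
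$$\begin{aligned}
\lambda(x(e_{ij}\otimes1))&=\|x\|\langle\zeta_j,\zeta_i\rangle,\\
\lambda((e_{ij}\otimes1)x)&=\|x\|\langle\eta_j,\eta_i\rangle,\\
\lambda(e_{ij}\otimes m)&=\langle\pi(m)\zeta_j,\eta_i\rangle .
\end{aligned}$$
Let $(\pi',\zeta',\eta')$ come from a second such state $\Omega'$. The first two identities give unitaries $U_1,U_2$ with $U_1\zeta_j=\zeta_j'$ and $U_2\eta_j=\eta_j'$. The third gives $U_2^*\pi'(m)U_1=\pi(m)$ for $m\in M$. Taking $m=1$ shows $U_1=U_2$. Since $M$ generates $B$, this unitary intertwines $\pi$ and $\pi'$. Thus $\Omega'=\Omega$.

*Step 3: the boundary property.* The states attaining $\|x\|^2$ at $x^*x$ form a face, so $\Omega$ is pure. The vector $\zeta$ is cyclic for $\tilde\pi$, because $H=H_\zeta$. Hence $\pi$ is irreducible.

Let $\Phi=V^*\rho(\cdot)V$ be a ucp extension of $\pi|_M$. Then
$$\langle\tilde\rho(x)(1\otimes V)\zeta,(1\otimes V)\eta\rangle=\|x\| .$$
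So the vector state of $(1\otimes V)\zeta$ attains $\|x\|^2$ at $x^*x$, and it equals $\Omega$ by Step 2. Evaluating at $e_{ij}\otimes b$ gives $\langle\Phi(b)\zeta_j,\zeta_i\rangle=\langle\pi(b)\zeta_j,\zeta_i\rangle$. Thus $\Phi=\pi$, and $\pi$ is a boundary representation.

Finally, suppose that a state $\langle\tilde\rho(\cdot)\zeta',\zeta'\rangle$ agrees with $\Omega$ on $X$. Then $V\zeta_j=\zeta'_j$ defines an isometry with $V^*\rho(m)V=\pi(m)$ for $m\in M$. By the boundary property this identity holds on $B$, so the state is $\Omega$. ∎

By density, Theorem 4 also reproves Arveson's theorem [Ar1] that boundary representations completely norm a separable operator system.

## 7. Sharpness

**Example 9 (squares give no uniform gap).** Let $B=C(\mathbb T,M_2)$, and let
$$M=\{\lambda1+(\mu+\nu z)e_{12}:\lambda,\mu,\nu\in\mathbb C\},$$
a three-dimensional subalgebra. Let $\omega(b)=\langle b(1)\xi,\xi\rangle$ with $\xi=(1,1)/\sqrt2$. The element $h=1-\operatorname{Re}((1+z)e_{12})$ is positive and $Z(h)=\{\omega\}$. Hence $E_\omega=\{\omega\}$.

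Every $x\in M_n(M)$ has the form $x_0+zx_1$ with $\|x_1\|\le\|x\|$. So for $0<r<1$,
$$\max_{|z-1|\ge r}\|x(z)\|\ge(1-r)\|x\| .$$
Let $K_r$ be the compact set of states supported on the arc $|z-1|\ge r$. If $x\in M$ and $\omega(x^*x)\ge1$, then $\max_{\psi\in K_r}\psi(x^*x)\ge(1-r)^2$. Thus the gap $\delta$ in Theorem 1(b) is at most $2r$ for $K=K_r$, even with no bound on $\|x\|$.

The same estimate shows that no $x\in M$ with $\omega(x^*x)=1$ has norm less than $1-r$ on this arc. So the convexity hypothesis of [C, Theorem 8.1] cannot be dropped. By contrast, Corollary 2(4) gives elements of $1-\mathcal P(\omega)$ that attain their norm at $\omega$ and are arbitrarily small on the arc.

**Example 10 (stabilization is necessary).** Let $\Pi$ be the set of pure states $\omega$ for which there is $x\in M$ with $\|x\|=1$ and
$$\{\psi\in\Sigma:\psi(x^*x)=1\}\subset E_\omega .$$
For closed subalgebras of a separable $B$, [C, Theorem A(ii)] says that $\sup_{\omega\in\Pi}\omega(y^*y)=\|y\|^2$ for all $y\in M$. The case of subspaces is left open there. We show that it fails.

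Let $M_0\subset M_3$ be the upper triangular matrices with constant diagonal, and put
$$M=\{a\oplus a^{T}:a\in M_0\}\subset B=M_3\oplus M_3=C^*(M).$$
A pure state $\omega$ of $B$ is the vector state of $\zeta\oplus0$ or $0\oplus\bar\zeta$ for a unit vector $\zeta\in\mathbb C^3$. In both cases $\omega(a\oplus a^T)=\langle a\zeta,\zeta\rangle$.

Suppose $\omega\in\Pi$, with corresponding element $x=a\oplus a^T$. Choose unit vectors with $a\xi=\eta$. Then $a^T\bar\eta=\bar\xi$, so the vector states of $\xi\oplus0$ and $0\oplus\bar\eta$ lie in $E_\omega$. Hence $\xi\xi^*$, $\eta\eta^*$ and $\zeta\zeta^*$ have the same off-diagonal entries.

Assume that $\zeta$ has no zero coordinate. These entries are then nonzero, and they determine a rank-one matrix $p$, since $p_{ii}=p_{ij}p_{ki}/p_{kj}$ for distinct $i,j,k$. So $\eta\in\mathbb C\xi$, and $a$ has a unimodular eigenvalue. The diagonal of the contraction $a$ is therefore unimodular, which forces $a$ to be scalar. Then $E_\omega=\Sigma$, which is absurd. So $\zeta$ has a zero coordinate.

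Now take $y=b\oplus b^T$ with $b=1+e_{12}+e_{23}$. Both $b^Tb$ and $bb^T$ are irreducible nonnegative matrices. By the Perron–Frobenius theorem, their top eigenvectors have no zero coordinate. The unit vectors with a zero coordinate form a compact set, so
$$\sup_{\omega\in\Pi}\omega(y^*y)<\|y\|^2 .$$
In particular, the elements $x\in M$ for which $x^*x$ peaks at a single state are not dense in $M$.
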